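\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\D{\mathbf{D}}\def\G{\mathbf{G}}
\def\H{\mathbf{H}}\def\I{\mathbf{I}}\def\S{\mathbf{S}}\def\T{\mathbf{T}}
\def\W{\mathbf{W}}\def\X{\mathbf{X}}\def\Y{\mathbf{Y}}
\def\a{\mathbf{a}}\def\b{\mathbf{b}}\def\r{\mathbf{r}}
\def\Sig{\boldsymbol{\Sigma}}\def\Pib{\boldsymbol{\Pi}}
\def\Ebb{\mathbb{E}}\def\Pbb{\mathbb{P}}\def\Cbb{\mathbb{C}}\def\Rbb{\mathbb{R}}
\def\Bc{\mathcal{B}}\def\Ic{\mathcal{I}}\def\Kc{\mathcal{K}}\def\Sc{\mathcal{S}}
\def\Wc{\mathcal{W}}\def\Gc{\mathcal{G}}
\def\Tr{\mathrm{Tr}\,}\def\drm{\mathrm{d}}\def\hit{\mathsf{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

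\title{Consistent subspace estimation in large sensor networks without eigenvalue separation: sharp threshold and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Consider an array of $M$ sensors on which $K$ sources impinge from directions $\theta_1,\dots,\theta_K$. After division by $\sqrt N$, the $N$ available snapshots form the $M\times N$ matrix
\[
\Sig_N=\B_N+\W_N,\qquad \B_N=N^{-1/2}\A\S_N,
\]
where
\begin{itemize}
\item the columns of $\A$ are the steering vectors $\a(\theta_k)$, the standard example being the uniform linear array
\begin{equation}\label{eq:ula}
\a(\theta)=M^{-1/2}\big(1,e^{i\theta},\dots,e^{i(M-1)\theta}\big)^T;
\end{equation}
\item the $K\times N$ matrix $\S_N$ holds the source signals, which are deterministic and unknown;
\item $\W_N$ is a white complex Gaussian noise whose entries have variance $\sigma^2/N$.
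\end{itemize}
Let $\Pib_N$ be the orthogonal projection on the kernel of $\B_N\B_N^*$, and let $\lambda_N^+$ be the smallest nonzero eigenvalue of $\B_N\B_N^*$. Subspace methods estimate $\eta_N(\theta)=\a(\theta)^*\Pib_N\a(\theta)$, which vanishes at the $\theta_k$, and return the deepest minima of the estimate.

When $M/N\to c>0$, the classical estimate of $\eta_N$ is biased. It was corrected by Mestre \& Lagunas \cite{ML} for Gaussian sources and by Vallet et al.\ \cite{VLM} for deterministic ones. For the array \eqref{eq:ula} and $c<1$, Hachem, Loubaton, Mestre, Najim and Vallet \cite{source} proved that the corrected estimate, known as G-MUSIC, is \emph{uniformly consistent}: its largest error over $\theta$ tends to $0$ almost surely. They deduced that the angles are estimated with error $o(1/N)$ when $K$ is fixed.

Their theorem rests on a separation condition (Assumptions A-5 and A-6 of \cite{source}), which we call (S). It asks that the $M-K$ smallest eigenvalues of $\Sig_N\Sig_N^*$ form a cluster away from the others, and it provides the contour by which G-MUSIC is defined. For fixed $K$, it means that $\liminf\lambda_N^+$ exceeds the threshold $\sigma^2\sqrt c$, under which a source no longer produces an outlying eigenvalue \cite{BGN}. Later work obtained, above this threshold and for fixed $K$, central limit theorems, the treatment of closely spaced sources, and an analogue for ESPRIT \cite{HLMNV2,VML,Wang}. Spatial smoothing \cite{PLV} and beamspace processing \cite{beam} use the geometry of the array to relax (S). For a general matrix $\B_N$, we know of no consistent estimate of $\eta_N$ without (S), and of no lower bound showing what is possible.

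We show that (S) can be removed altogether, at the price of changing the estimator, and we determine what replaces it. The following holds for every $c\in(0,\infty)$, with $K$ free to grow with $N$.
\begin{itemize}
\item An explicit estimator, which uses only $\Sig_N$ and $\sigma^2$, is uniformly consistent as soon as
\[
\lambda_N^+\log^2N\to\infty
\]
(Theorem \ref{th:cons}). If $\lambda_N^+$ may be of order $1/\log^2N$, no estimator is consistent, even at a single $\theta$ (Theorem \ref{th:lower}).
\item If the nonzero eigenvalues of $\B_N\B_N^*$ lie in $[\lambda,L]$ and have a given limiting distribution, the minimax rate is $N^{-\gamma+o(1)}$, where $2\gamma$ is an explicit harmonic measure (Theorems \ref{th:rate} and \ref{th:lower}). For $\log N\ll K\ll N$ and $\lambda\le\sigma^2\sqrt c\le L$,
\begin{equation}\label{eq:arctan}
\gamma=\frac2\pi\arctan\sqrt{\frac{\lambda}{\sigma^2\sqrt c}} .
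\end{equation}
Thus the rate is $N^{-1/2+o(1)}$ at the threshold and $N^{-1/3+o(1)}$ at one third of it. Condition (S) forces $\gamma=1/2$.
\item All $K$ angles are estimated with error $N^{-1-\gamma+o(1)}$, even if $K$ is proportional to $N$ (Proposition \ref{prop:angles}).
\end{itemize}

Our estimators are unbiased estimates of polynomials of $\B_N\B_N^*$. Combining polynomial approximation with Hermite polynomials, and deriving lower bounds from the dual problem, is a classical strategy \cite{LNS,CL}. Moment methods were applied to quadratic forms of an unknown covariance matrix by Kong \& Valiant \cite{KV} and Hong et al.\ \cite{HLP}. Minimax exponents that come from complex analysis appear in \cite{PSW}. Closest in spirit is the recent work of Lu \cite{Lu}, where harmonic measure and the two-constants theorem give the minimax exponent for a linear functional in regression with more variables than observations. The model here is different, and the relevant domain depends on the whole spectrum of $\B_N$. It is a rectangular analogue of the domain that carries the Brown measure in \cite{HZ}. Our lower bound borrows ingredients from the study of low-degree polynomials: Bessel's inequality \cite{SW}, self-avoiding paths \cite{HS} and invariant theory \cite{KMW}. It nevertheless applies to all estimators.

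Three limits should be stated. The noise is Gaussian with known variance, as in \cite{source}. The upper and lower rates match up to a factor $N^{o(1)}$. Finally, the lower bounds treat $\B_N$ as an arbitrary matrix. When $\B_N$ is known to be built from steering vectors, they still apply to estimators of MUSIC type (Remark \ref{rem:array}), but we do not claim them for methods that exploit this structure.

Section \ref{sec:back} introduces the exponent $\gamma$ and the estimators. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:angles} deals with the angles.

\subsection{General notations and useful results}

\begin{itemize}
\item $C$ is a positive constant that does not depend on $N$ and may vary between occurrences. We write $\|f\|_E=\sup_E|f|$, and $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ for the spectral and Hilbert--Schmidt norms. A cycle $\Gamma$ (a finite union of piecewise smooth closed curves) \emph{surrounds} a set if it misses the set and has index $1$ at each of its points.

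\item Harmonic measure (see \cite{Ransford,GM}). We denote by $\hit_E$ the hitting time of $E$ by a planar Brownian motion, started at $0$ unless specified. This motion almost surely misses any given point other than its starting point. For the unit disc $\mathbb D$ and $0<r<1$,
\begin{equation}\label{eq:slit}
\Pbb\big(\hit_{\mathbb D^c}<\hit_{[r,1]}\big)=\frac4\pi\arctan\sqrt r .
\end{equation}
Let $V$ be a bounded domain containing $0$ and a segment $E\not\ni0$, and let $h=\Pbb(\hit_{V^c}<\hit_E)$. The two-constants theorem states that $|p(0)|\le\|p\|_E^{1-h}\|p\|_V^h$ for every polynomial $p$.

\item Polynomial approximation (see \cite{Ransford}). Let $\Kc$ be a compact set with connected complement and $U$ an open neighbourhood of $\Kc$. By Hilbert's lemniscate theorem, there is a polynomial $P$ with $\Kc\subset\{|P|<1\}$ and $\{|P|\le1\}\subset U$. By the Bernstein--Walsh theorem, there are $C$ and $\vartheta<1$ such that every $f$ holomorphic on $U$ lies, on $\Kc$, within $C\vartheta^k\|f\|_U$ of a polynomial of degree at most $k$.

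\item Wick ordering (see \cite[Ch.~3]{Janson}). Let $\W$ have i.i.d.\ $\mathcal{CN}(0,\sigma^2/N)$ entries, and put $\Delta=\sum_{i,j}\partial^2/\partial X_{ij}\partial\overline{X}_{ij}$. For a polynomial $F$ in the entries of $\X$ and their conjugates, set $\widehat F=e^{-\sigma^2\Delta/N}F$. This operation commutes with translations, and $\Ebb\widehat F(\B+\W)=F(\B)$. The expectation of a product of Wick-ordered monomials of $\W$ is the usual sum over pairings, restricted to the pairings with no pair inside a monomial. If $\Phi(\X)=\Ebb F(\X+\W)$, then, summing over multi-indices,
\begin{equation}\label{eq:parseval}
\Ebb|F(\B+\W)|^2=\sum_{\alpha,\alpha'}\Big(\frac{\sigma^2}N\Big)^{|\alpha|+|\alpha'|}\frac{|\partial^\alpha\bar\partial^{\alpha'}\Phi(\B)|^2}{\alpha!\,\alpha'!}.
\end{equation}

\item Invariant theory \cite[Th.~1]{LBP}. The polynomial functions on the representations of a quiver that are invariant under changes of basis at all vertices are generated by the traces along oriented cycles.
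\end{itemize}

\section{Background on the Information plus Noise model and on polynomial estimators}
\label{sec:back}

Until Section \ref{sec:angles}, no relation between $\B_N$ and the steering vectors is required. We use the following assumptions.

\begin{assumption}\label{A1}
$c_N=M/N\to c\in(0,\infty)$, and $\W_N$ has i.i.d.\ $\mathcal{CN}(0,\sigma^2/N)$ entries.
\end{assumption}
\begin{assumption}\label{A2}
$\B_N$ is deterministic and nonzero, and $\sup_N\|\B_N\|<\infty$.
\end{assumption}
\begin{assumption}\label{A3}
$\theta$ ranges over a fixed bounded subset of a Euclidean space, $\|\a(\theta)\|\le1$, and $\|\a(\theta)-\a(\theta')\|\le N^C\|\theta-\theta'\|$.
\end{assumption}

The \emph{profile} of $\B$ is the measure $\tau_\B=\frac1N\sum_s\delta_s$, where $s$ runs over the nonzero eigenvalues of $\B\B^*$ counted with multiplicity. Its mass is $|\tau_\B|=\mathrm{rank}(\B)/N$.

Fix $\Ic=[\lambda,L]$ with $0<\lambda<L$. From now on, $\tau$ is a positive measure on $\Ic$ of mass $|\tau|\le\min(1,c)$. We denote by $\Bc_N$ the set of $M\times N$ matrices whose profile is carried by $\Ic$. The subset $\Bc_N(\tau,\delta)$ consists of those whose profile is within $\delta$ of $\tau$ in the bounded Lipschitz distance. The case $K=o(N)$ corresponds to $\tau=0$.

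\subsection{\texorpdfstring{The function $\varrho$ and the exponent $\gamma$}{The function rho and the exponent gamma}}

For $z\neq0$, put
\[
u=\sigma^2\!\int\frac{s\,\drm\tau(s)}{|z-s|^2},\qquad
v=\sigma^2\!\int\frac{\drm\tau(s)}{|z-s|^2}+\sigma^2\frac{c-|\tau|}{|z|^2},\qquad
\tilde v=\sigma^2\!\int\frac{\drm\tau(s)}{|z-s|^2}+\sigma^2\frac{1-|\tau|}{|z|^2},
\]
and define
\[
\varrho(z)=\varrho_{c,\tau}(z)=u+|z|\sqrt{v\tilde v}\in(0,\infty],\qquad \varrho(0)=\lim_{z\to0}\varrho(z).
\]
We write $\varrho_\B$ for the function associated with $(c_N,\tau_\B)$. We also set
\[
x^*=\min\{x\ge0:\varrho(x)\le1\},\qquad
\Omega=\{|z|<x^*:\varrho(z)>1\},\qquad
\Kc=\{\varrho\ge1\}\cup\Ic\cup\{0\}.
\]

\begin{lemma}\label{le:geom}
The function $\varrho$ is lower semicontinuous in $(c,\tau,z)$, and continuous where $z\notin\Ic\cup\{0\}$. Moreover:
\begin{itemize}
\item $\varrho(re^{it})$ is nonincreasing in $|t|\in[0,\pi]$, $\varrho(-r)$ decreases strictly to $0$ as $r$ increases, and $\nabla\varrho\ne0$ on $\Cbb\setminus\Rbb$;
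\item $\Kc$ is compact and has a connected complement;
\item if $x^*>0$, then $\Omega$ is a simply connected domain, symmetric about $\Rbb$, which contains $[0,x^*)$ and has two real boundary points.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:geom}. The exponent of the paper is
\begin{equation}\label{eq:gamma}
\gamma=\gamma(c,\tau,\Ic)=\tfrac12\,\Pbb\big(\hit_{\Omega^c}<\hit_\Ic\big)\in(0,\tfrac12].
\end{equation}
It equals $1/2$ if and only if $\lambda\ge x^*$. If $\lambda<x^*$, let $\varphi:\Omega\to\mathbb D$ be the conformal map with $\varphi(0)=0$ and $\varphi'(0)>0$. When $L\ge x^*$, conformal invariance and \eqref{eq:slit} give
\[
\gamma=\frac2\pi\arctan\sqrt{\varphi(\lambda)} .
\]
For $\tau=0$ we have $\varrho(z)=\sigma^2\sqrt c/|z|$, so $\Omega$ is the disc of radius $\sigma^2\sqrt c$ and we obtain \eqref{eq:arctan}. The next lemma, proved in Appendix \ref{app:poly}, turns $\gamma$ into a polynomial.

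\begin{lemma}\label{le:poly}
Let $0<h<2\gamma$. There exist a polynomial $q$, a number $m>0$ and a cycle $\Gamma$ surrounding $\Ic\cup\{0\}$ such that $\max_\Gamma\varrho<1$ and
\begin{equation}\label{eq:design}
q(0)=1,\qquad \|q\|_\Ic\le e^{-mh},\qquad \|q\|_\Gamma\le e^{m(1-h)}.
\end{equation}
\end{lemma}

\subsection{Some useful evaluations}

We linearize the resolvent of $\B\B^*$ by setting
\begin{equation}\label{eq:G}
\G(z)=\begin{pmatrix}z\I_M&-\B\\-\B^*&\I_N\end{pmatrix}^{-1}
=\begin{pmatrix}(z-\B\B^*)^{-1}&(z-\B\B^*)^{-1}\B\\ \B^*(z-\B\B^*)^{-1}&z(z-\B^*\B)^{-1}\end{pmatrix}.
\end{equation}
The first $M$ indices form \emph{side} $1$ and the last $N$ form \emph{side} $2$. The side opposite to $\alpha$ is $\bar\alpha$. With $u,v,\tilde v$ computed from $(c_N,\tau_\B)$, the four blocks of $\G$ satisfy
\begin{equation}\label{eq:T}
\frac{\sigma^2}N\|\G_{\alpha\bar\beta}(z)\|_{\rm HS}^2=\T_{\alpha\beta},\qquad
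\T=\begin{pmatrix}u&v\\|z|^2\tilde v&u\end{pmatrix}.
\end{equation}
The same $2\times2$ matrix, in another variable, appears in the appendix of \cite{source}. Its eigenvalues are $u\pm|z|\sqrt{v\tilde v}$. The larger one is $\varrho_\B(z)$, with eigenvector $(\sqrt v,|z|\sqrt{\tilde v})^T$.

\subsection{\texorpdfstring{The unbiased estimate of polynomials of $\B_N\B_N^*$}{The unbiased estimate of polynomials}}

For a polynomial $p$, let $\H_N[p]=\widehat F(\Sig_N)$, where $F(\X)=p(\X\X^*)$. Then $\Ebb\H_N[p]=p(\B_N\B_N^*)$. For instance, $\H_N[x]=\Sig_N\Sig_N^*-\sigma^2\I_M$.

The operator $\Delta$ preserves the span of the products $(\X\X^*)^{k_0}\prod_i\Tr(\X\X^*)^{k_i}$ of total degree at most $k$, which has dimension $e^{O(\sqrt k)}$. Hence $\H_N[p]$ is a reweighting of the eigenprojections of $\Sig_N\Sig_N^*$, as G-MUSIC is, and the weights take polynomially many operations to compute when $\deg p=O(\log N)$.

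Our first estimator uses the Chebyshev polynomials $T_k$. Put
\begin{equation}\label{eq:fejer}
p_{k,L}(x)=\frac{1-T_k(1-2x/L)}{2k^2x/L},\qquad k_N=\Big\lceil\frac{\log N}{10}\Big\rceil,\qquad
\hat L_N=\Big\lceil\big(\|\Sig_N\|+2\sigma(1+\sqrt{c_N})\big)^2\Big\rceil .
\end{equation}
We define $\hat\eta_N(\theta)=\a(\theta)^*\H_N[p_{k,L}]\a(\theta)$, evaluated at $(k,L)=(k_N,\hat L_N)$.

\section{Statement and proof of the uniform consistency and of its rate}
\label{sec:upper}

\begin{theorem}\label{th:cons}
Under Assumptions \ref{A1} to \ref{A3}, almost surely, for all large $N$,
\[
\sup_\theta|\hat\eta_N(\theta)-\eta_N(\theta)|\le\frac C{\lambda_N^+\log^2N}+N^{-1/4}.
\]
In particular, $\hat\eta_N$ is uniformly consistent whenever $\lambda_N^+\log^2N\to\infty$.
\end{theorem}

In the next statement, ``the error is at most $\varepsilon_N$ on a class'' means that, for all large $N$ and every $\B_N$ in the class, the supremum over $\theta$ of the estimation error is at most $\varepsilon_N$ with probability at least $1-N^{-2}$.

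\begin{theorem}\label{th:rate}
Suppose that Assumptions \ref{A1} and \ref{A3} hold, and fix $\Ic$.
\begin{enumerate}
\item[(i)] There is a Hermitian matrix estimator $\hat\Pib_N$, which uses $\Ic$ but neither $K$ nor $\tau$, with the following property. For every $\tau$ and $\epsilon>0$ there is $\delta>0$ such that the error of $\a(\theta)^*\hat\Pib_N\a(\theta)$ is at most $N^{-\gamma(c,\tau,\Ic)+\epsilon}$ on $\Bc_N(\tau,\delta)$.
\item[(ii)] If $\varrho_{c,\tau}(w)<1$ for some $w\in(0,\lambda)$, there are $\delta>0$ and polynomials $p_N$ such that the error of $\a(\theta)^*\H_N[p_N]\a(\theta)$ is at most $C\sqrt{\log N/N}$ on $\Bc_N(\tau,\delta)$.
\item[(iii)] If $1\le K\le\log N$, there is an estimator whose error is at most $C^K\sqrt{\log N/N}$ on the matrices of $\Bc_N$ of rank at most $K$.
\end{enumerate}
\end{theorem}

Condition (S) leads to case (ii), as we check in Appendix \ref{app:sep}. Both theorems follow from the bound on the fluctuations of $\H_N[p]$ established in Section \ref{sec:moments}. It then remains to choose $p$ close to $1$ at the origin, small at the nonzero eigenvalues, and not too large on a cycle along which $\varrho<1$.

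\subsection{\texorpdfstring{Evaluation of the fluctuations of $\H_N[p]$}{Evaluation of the fluctuations}}
\label{sec:moments}

\begin{proposition}\label{prop:fluct}
Suppose that Assumptions \ref{A1} and \ref{A3} hold. Fix a cycle $\Gamma$, $L>0$ and $0<\delta\le1/2$. There is $C$ such that the following holds for all large $N$. Suppose that $\|\B_N\|^2\le L$, that $\Gamma$ surrounds $0$ and the spectrum of $\B_N\B_N^*$ at distance at least $\delta$, and that $\max_\Gamma\varrho_{\B_N}\le1-\delta$. Then, for each polynomial $p$ of degree at most $\log^2N$, the matrix $\mathbf E=\H_N[p]-p(\B_N\B_N^*)$ satisfies
\[
\sup_\theta|\a(\theta)^*\mathbf E\,\a(\theta)|+\frac1N|\Tr\mathbf E|\le C\|p\|_\Gamma\sqrt{\frac{\log N}N}
\]
with probability at least $1-N^{-3}$.
\end{proposition}

Let $\a,\b\in\Cbb^M$ be deterministic vectors of norm at most $1$, which we pad with $N$ zeros. Put $\Wc=\left(\begin{smallmatrix}0&\W_N\\\W_N^*&0\end{smallmatrix}\right)$, and let $I_j(z)$ be the Wick ordering of $\a^*\G(z)(\Wc\G(z))^j\b$, viewed as a polynomial in $\W_N$.

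\begin{lemma}\label{le:moments}
In the setting of Proposition \ref{prop:fluct}, let $\vartheta=1-\delta$. For $z\in\Gamma$ and $1\le j,l\le2\log^2N$,
\[
\Ebb|I_j(z)|^{2l}\le(Cl/N)^l\,\vartheta^{lj}.
\]
\end{lemma}

\begin{proof}
Since $\G(z)^*=\G(\bar z)$, the quantity $|I_j|^{2l}$ is a product of $2l$ Wick-ordered words. Each word has $j$ letters $\Wc$, separated by $j-1$ factors $\G(z)$ or $\G(\bar z)$ which we call \emph{links}. The expectation is a sum over the pairings of the $2lj$ letters that never pair two letters of one word.

We have $\Ebb[\Wc_{xy}\Wc_{y'x'}]=\frac{\sigma^2}N\delta_{xx'}\delta_{yy'}$ if $x$ and $y$ are on opposite sides, and $0$ otherwise. A pairing therefore contributes $(\sigma^2/N)^{lj}$ times a sum, over the two choices of sides for each pair, of a product of \emph{faces}. A face is traced by following a factor $\G$ to the next letter, jumping to the partner of this letter, and continuing with the factor after the partner. There are $2l$ open faces, which begin and end with one of the vectors $\a,\b$. The other faces are closed, and are traces of products of blocks of links.

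A closed face with one link would pair two neighbours in a word, which is excluded. Call \emph{thin} the closed faces with two links, and let $r$ be the number of links that belong to no thin face. There are $l(j-1)-r/2$ thin faces and at most $r/3$ other closed faces. As $\|\G\|\le C$ on $\Gamma$, the product of the faces that are not thin is at most $C^{l+r}N^{r/3}$ in modulus, for every choice of sides.

Cut the words at these $r$ links, which produces $2l+r$ segments. The link between letters $t,t+1$ lies in a thin face exactly when their partners are consecutive letters $t'+1,t'$. Hence the pairing matches each segment, in reverse order, with another segment of the same length.

Consider two matched segments of length $n$, and let $\alpha_t$ be the side of the right index of the $t$-th letter of the first. By the Cauchy--Schwarz inequality and \eqref{eq:T}, the $t$-th thin face between them, multiplied by $\sigma^2/N$, is at most $\T_{\alpha_t\alpha_{t+1}}$ in modulus. Summing the product of these bounds over the sides gives the sum of the entries of $\T^{n-1}$. This is at most $C\vartheta^{n-1}$, because the two components of the Perron vector of $\T$ have a ratio bounded above and below on $\Gamma$. There are $l+r/2$ pairs of segments, so the contribution of the pairing is at most
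\[
(\sigma^2/N)^{l+r/2}\,C^{l+r}N^{r/3}\,\vartheta^{l(j-1)-r/2}\le C^{l+r}N^{-l-r/6}\vartheta^{lj}.
\]

A pairing is determined by its $r$ cuts and by the matching of the segments. Since $2l+r\le2lj$, the number of pairings with a given $r$ is at most
\[
(2lj)^r(2l+r)^{l+r/2}\le(2l)^l(4lj)^{2r}.
\]
Finally, $\sum_r\big(C(4lj)^2N^{-1/6}\big)^r\le2$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fluct}]
By Cauchy's formula and \eqref{eq:G}, the part of degree $j$ in $\W_N$ of $\a^*p(\Sig_N\Sig_N^*)\b$ is $\frac1{2i\pi}\oint_\Gamma p(z)\,\a^*\G(\Wc\G)^j\b\,\drm z$. Wick ordering commutes with translations, so
\[
\a^*\mathbf E\b=\sum_{j=1}^{2\deg p}\frac1{2i\pi}\oint_\Gamma p(z)I_j(z)\,\drm z .
\]
By Lemma \ref{le:moments} and Minkowski's inequality, the $L^{2l}$ norm of $\a^*\mathbf E\b$ is at most $C\|p\|_\Gamma\sqrt{l/N}$. Take $l=\lceil C'\log N\rceil$ with $C'$ large. Markov's inequality then bounds $|\a^*\mathbf E\b|$ by $C\|p\|_\Gamma\sqrt{\log N/N}$, outside an event whose probability is any prescribed negative power of $N$.

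Apply this to all pairs of coordinate vectors, which controls $\Tr\mathbf E$ and gives $\|\mathbf E\|\le N\|p\|_\Gamma$. Apply it also to $\a=\b=\a(\theta)$, for $\theta$ in a net of polynomial size on which $\a(\cdot)$ is approximated within $N^{-2}$. The proposition follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:cons}}

The Gaussian norm bound \cite[Th.~II.13]{DS}, applied to the real and imaginary parts of $\W_N$, gives $\|\W_N\|\le2\sigma(1+\sqrt{c_N})$ for large $N$, almost surely. Then $\hat L_N$ is one of the boundedly many integers $L$ with
\[
\max\big(\|\B_N\|^2,\,4\sigma^2(1+\sqrt{c_N})^2\big)\le L\le C,
\]
and it suffices to treat each such $L$. On the circle $\Gamma=\{|z|=2L\}$ we have $u,\tilde vL\le\sigma^2/L$ and $vL\le\sigma^2c_N/L$. Therefore
\begin{equation}\label{eq:circle}
\max_\Gamma\varrho_{\B_N}\le\sigma^2(1+2\sqrt{c_N})/L\le1/4 .
\end{equation}
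The inequality $|T_k(y)|\le(2|y|+1)^k$ gives $\|p_{k_N,L}\|_\Gamma\le11^{k_N}\le11N^{0.24}$. By Proposition \ref{prop:fluct} and the Borel--Cantelli lemma, the fluctuations are almost surely $o(N^{-1/4})$, uniformly in $\theta$.

It remains to bound the bias. We have $p_{k,L}(L\sin^2t)=\sin^2(kt)/(k\sin t)^2$. Hence $p_{k,L}(0)=1$ and $0\le p_{k,L}(x)\le L/(k^2x)$ on $(0,L]$, so that
\[
\|p_{k_N,L}(\B_N\B_N^*)-\Pib_N\|\le\frac{100L}{\lambda_N^+\log^2N}.
\]
This proves the theorem. \qed

\subsection{End of the proof of Theorem \ref{th:rate}}

We shall use twice the following fact. By Proposition \ref{prop:fluct}, applied on a large circle as in \eqref{eq:circle}, $\H_N[x^k]$ estimates the quadratic forms and the normalized trace of $(\B_N\B_N^*)^k$ with error at most $C^{k+1}\sqrt{\log N/N}$, uniformly over $\Bc_N$ and $k\le\log^2N$.

\medskip\noindent\emph{Proof of (i).} Suppose that $(q,m,\Gamma,h)$ satisfies \eqref{eq:design}, and let $p=q^n$ with $n=\lceil(\log N)/(2m)\rceil$. Then $p(0)=1$, $\|p\|_\Ic\le N^{-h/2}$ and $\|p\|_\Gamma\le CN^{(1-h)/2}$. By Proposition \ref{prop:fluct}, the error of $\H_N[p]$ is at most
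\begin{equation}\label{eq:onepoly}
CN^{-h/2}\sqrt{\log N}
\end{equation}
on the matrices of $\Bc_N$ for which $\max_\Gamma\varrho_{\B_N}$ stays below a fixed number smaller than $1$. With Lemma \ref{le:poly}, this proves the claimed rate when $\tau$ is known.

We now select the polynomial from the data. The condition $\max_\Gamma\varrho_{c,\tau}<1$ is open in $\tau$, and the space of profiles is separable. Lemma \ref{le:poly}, used with rational $h$, thus yields a countable family $(q_j,m_j,\Gamma_j,h_j)$ satisfying \eqref{eq:design} with the following property. For all $\tau$ and $\epsilon$, some $j$ has $h_j>2\gamma(c,\tau,\Ic)-\epsilon$ and $\max_{\Gamma_j}\varrho_{c,\tau}<1$.

Put $r_j=\max_{\Gamma_j}\varrho_{\B_N}$. Up to known terms, $u$, $v$ and $\tilde v$ are integrals against $\tau_{\B_N}$ of continuous functions of $(z,s)\in\Gamma_j\times\Ic$. As $0\notin\Ic$, these functions are uniform limits of polynomials in $s$ without constant term. Hence $r_j$ is determined to any prescribed accuracy by finitely many of the moments $\frac1N\Tr(\B_N\B_N^*)^k$, which we can estimate.

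Consequently, for each integer $J$, there are statistics $\hat r_1,\dots,\hat r_J$ and an integer $N_J$ such that, for $N\ge N_J$ and $\B_N\in\Bc_N$, both of the following hold with probability at least $1-N^{-2}$:
\begin{itemize}
\item $|\hat r_j-r_j|\le1/J$ for all $j\le J$;
\item for each $j\le J$ with $r_j\le1-1/J$, the estimator built from $q_j$ has error at most $N^{-h_j/2+1/J}$, by \eqref{eq:onepoly}.
\end{itemize}
Let $J$ be the largest integer $J\le N$ with $N_J\le N$, so that $J\to\infty$. Among the $j\le J$ with $\hat r_j\le1-2/J$, select one with the largest $h_j$. Let $\hat\Pib_N$ be the Hermitian part of the corresponding estimator, or $0$ if there is no such $j$.

On the event above, the selected index has $r_j\le1-1/J$, and every $j\le J$ with $r_j\le1-3/J$ is eligible. Given $\tau$ and $\epsilon$, the index provided by the countable family is eligible throughout $\Bc_N(\tau,\delta)$, for $\delta$ small and $N$ large. The error is then at most $N^{-\gamma+\epsilon/2+1/J}$.

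\medskip\noindent\emph{Proof of (ii).} By Lemma \ref{le:geom}, the circle $|z|=w$ misses $\Kc$. Choose a polynomial $P$ with $\Kc\subset\{|P|<1\}$ such that $\{|P|\le1\}$ also misses this circle, and a cycle $\Gamma\subset\{|P|<1\}$ surrounding $\Kc$. Then $\max_\Gamma\varrho<1$. The Bernstein--Walsh theorem gives $p_N$ of degree $O(\log N)$ within $1/N$ of $\mathbf 1_{\{|z|<w\}}$ on $\{|P|\le1\}$. The bias is at most $1/N$ and $\|p_N\|_\Gamma\le2$, so Proposition \ref{prop:fluct} concludes.

\medskip\noindent\emph{Proof of (iii).} We match moments, in the manner of \cite{WY}. The spectral measure $\mu$ of $\B_N\B_N^*$ at $\a(\theta)$ has mass at most $1$ and is carried by $0$ and at most $K$ points of $\Ic$. Also, $\eta_N(\theta)=\mu(\{0\})$. Among the measures of this kind, let $\hat\mu$ minimize
\[
\max_{0\le k\le2K}\Big|\int x^k\,\drm\hat\mu-\a(\theta)^*\H_N[x^k]\a(\theta)\Big|.
\]
The moments of $\mu$ and $\hat\mu$ of order at most $2K$ then differ by at most $C^K\sqrt{\log N/N}$, uniformly in $\theta$. Integrate against $\hat\mu-\mu$ the polynomial $\prod_s(1-x/s)$, where $s$ runs over the nonzero atoms of both measures. The result is $\hat\mu(\{0\})-\mu(\{0\})$, and the coefficients of the polynomial have $\ell^1$ norm at most $(1+1/\lambda)^{2K}$. The estimator $\hat\mu(\{0\})$ therefore has the stated error. \qed

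\section{Statement and proof of the lower bounds}
\label{sec:lower}

Here $\a\in\Cbb^M$ is a single known unit vector, and $\eta(\B)=\a^*\Pib\a$, where $\Pib$ is the projection on the kernel of $\B\B^*$. An estimator $\check\eta$ is any measurable function of $\Sig_N$.

\begin{theorem}\label{th:lower}
Suppose that Assumption \ref{A1} holds.
\begin{enumerate}
\item[(i)] Fix $\Ic$, $\tau$ and $\epsilon,\delta>0$. For all large $N$ and every estimator $\check\eta$, there is $\B_N\in\Bc_N(\tau,\delta)$ such that
\[
\Pbb\Big(|\check\eta-\eta(\B_N)|\ge N^{-\gamma(c,\tau,\Ic)-\epsilon}\Big)\ge\frac13 .
\]
If $\tau=0$, the rank of $\B_N$ can be taken at most $C\log N$.
\item[(ii)] Fix $\Lambda,L>0$. There is $\epsilon>0$ such that, for all large $N$ and every estimator $\check\eta$, some $\B_N$ with $\|\B_N\|^2\le L$, $\lambda_N^+\ge\Lambda/\log^2N$ and rank at most $C\log N$ satisfies $\Pbb(|\check\eta-\eta(\B_N)|\ge\epsilon)\ge1/3$.
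\end{enumerate}
\end{theorem}

\begin{remark}
Consider the matrices of $\Bc_N$ of rank at most $K$, with $\lambda<\sigma^2\sqrt c\le L$. The minimax exponent is \eqref{eq:arctan} when $\log N\ll K\ll N$. It is $1/2$ when $K\ll\log N$, by Theorem \ref{th:rate}(iii) and the elementary bound that opens Section \ref{sec:endlower}. We do not determine it when $K$ is of order $\log N$.
\end{remark}

The proof compares two matrices whose orbits under the symmetries of the problem are hard to distinguish. The sensitivity of an invariant statistic to the weight that $\a$ puts on an eigenvalue $x$ is a function $\psi(x)$. We show that $\psi$ is close to a holomorphic function of size $\sqrt N$ on compact subsets of $\{\varrho>1\}$. A duality argument then provides a change of weights which moves $\eta$ and is invisible to all such functions.

\subsection{Reduction to invariant polynomials}
\label{sec:red}

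By unitary invariance we may take $\a=(1,0,\dots,0)^T$. Let $\Gc$ be the group of the maps $\X\mapsto\mathbf U\X\mathbf V^*$, with $\mathbf U,\mathbf V$ unitary and $\mathbf U\a=\a$. It preserves $\eta$, the profile and the law of the noise. ``Invariant'' will mean invariant under $\Gc$.

Fix a finitely supported profile $\tau'$ with $|\tau'|<\min(1,c)$, and put $\Sc=\{0\}\cup\mathrm{supp}\,\tau'$. Let $x_1,\dots,x_J>0$, with $J\le\log^2N$. Let $\D$ be the $(M-1)\times N$ rectangular diagonal matrix whose nonzero entries are $\sqrt s$, repeated $\lfloor N\tau'(\{s\})\rfloor$ times for each atom $s$, and two copies of each $\sqrt{x_i}$. We call the first copy \emph{coupled} and the second \emph{spare}. We consider
\begin{equation}\label{eq:family}
\B=\begin{pmatrix}\b^T\\\D\end{pmatrix},
\end{equation}
where $\b\in\Rbb^N$ has the entry $b_i$ at the coupled copy of $\sqrt{x_i}$ and vanishes elsewhere.

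We have $\B^*\B=\D^*\D+\b\b^T$. Its nonzero eigenvalues are thus the atoms of $\tau'$, with the multiplicities above, and $2J$ points of $[\min x_i,\max x_i+\|\b\|^2]$. Write $\b^T=\mathbf y^T\D$ with $\mathbf y$ in the range of $\D$. The kernel of $\B^*$ is spanned by $(1,-\mathbf y^T)^T$ and by vectors orthogonal both to it and to $\a$. Hence
\begin{equation}\label{eq:eta}
\eta(\B)=\Big(1+\sum_ib_i^2/x_i\Big)^{-1}.
\end{equation}

Let $F$ be an invariant polynomial, and $\Phi(\X)=\Ebb F(\X+\W_N)$. Write $\X=\binom{\r}{\X'}$ and $\X^*=(\tilde\r,\tilde\X')$, and treat $\r,\X',\tilde\r,\tilde\X'$ as independent complex variables. Unitary groups are Zariski dense in linear groups, so $\Phi$ is an invariant of a quiver with three vertices, of dimensions $1$, $N$ and $M-1$. By \cite{LBP}, with $\Y=\tilde\X'\X'$, it is a polynomial in finitely many of the quantities
\[
\Tr\Y^k\qquad\text{and}\qquad m_k=\r\Y^k\tilde\r .
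\]
Fix one such expression, and define
\[
\psi(x)=\sum_k\frac{\partial\Phi}{\partial m_k}(\B)\,x^k,\qquad
\langle R\rangle=\frac1{2i\pi}\oint\psi(\zeta)R(\zeta)\,\drm\zeta ,
\]
where $R$ is a rational function and the contour is a large circle. Note that $\langle(\zeta-x)^{-1}\rangle=\psi(x)$.

The $m_k$ are the coefficients at infinity of $f(\zeta)=\r(\zeta-\Y)^{-1}\tilde\r$, which equals $\sum_ib_i^2/(\zeta-x_i)$ at $\B$. The chain rule thus gives the following principle:
\begin{equation}\label{eq:chain}
\begin{array}{l}
\text{a perturbation of $\B$ that preserves the $\Tr\Y^k$ and adds $tR$ to $f$}\\
\text{adds $t\langle R\rangle+O(t^2)$ to $\Phi$.}
\end{array}
\end{equation}
In particular, $\partial\Phi/\partial(b_i^2)=\psi(x_i)$. The next two subsections prove the main technical result.

\begin{proposition}\label{prop:key}
Let $V'$ be a bounded open set such that $\varrho_{c,\tau'}>1$ on $\overline{V'}$. There is $C$ such that the following holds for all large $N$. For every matrix \eqref{eq:family} with all $x_i$ in $V'$, and every invariant polynomial $F$ with $\Ebb|F(\B+\W_N)|^2\le1$, there is a holomorphic function $\hat\psi$ on $V'$ such that
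\[
\|\hat\psi\|_{V'}\le C\sqrt N,\qquad \max_i|\psi(x_i)-\hat\psi(x_i)|\le1/N .
\]
\end{proposition}

\subsection{Evaluation of the derivatives along paths}

The matrix \eqref{eq:G} associated with $\D$ is block diagonal, and we call its blocks \emph{sites}. Each nonzero entry $\sqrt s$ of $\D$ gives a site with one index on each side, equal to
\[
\frac1{\zeta-s}\begin{pmatrix}1&\sqrt s\\\sqrt s&\zeta\end{pmatrix}.
\]
Each zero row gives a site $1/\zeta$ on side $1$, and each zero column a site $1$ on side $2$.

The sites that are neither coupled nor spare are \emph{ordinary}. They have finitely many \emph{types}: an atom $s$ of $\tau'$, zero row, or zero column. Divided by $N$, the numbers of sites of these types converge to the positive \emph{frequencies} $\tau'(\{s\})$, $c-|\tau'|$ and $1-|\tau'|$. By lower semicontinuity, we can fix $\beta<1$ such that $\beta\varrho_{c,\tau'}>1$ on $\overline{V'}$.

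A \emph{step} $\ell$ consists of a type, an entry side and an exit side, both sides being present in that type. Let $g_\ell(\zeta)$ be the corresponding entry of the block, and let $\pi_\ell$ be $\beta\sigma^2$ times the frequency of the type. A \emph{loop} is a sequence $w=(\ell_1,\dots,\ell_k)$ of steps that enters on side $2$, exits on side $1$, and in which each step enters on the side opposite to the previous exit. The empty sequence is also a loop. We put $g_w=\prod_tg_{\ell_t}$ and $\pi_w=\prod_t\pi_{\ell_t}$.

A \emph{form of degree $k$} is a combination $Q=\sum_wq_wg_w$ of loops of length $k$, given together with its coefficients. Its norm is defined by
\[
\|Q\|^2=\sum_w|q_w|^2/\pi_w .
\]
Concatenation of loops of given lengths is injective. Hence the product of two forms is a form, and $\|QQ'\|=\|Q\|\,\|Q'\|$.

For each $s\in\Sc$, the function $1/(\zeta-s)$ is a form. For $s>0$, use one step from side $2$ to side $1$. For $s=0$, use a zero column followed by a zero row.

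\begin{lemma}\label{le:paths}
In the setting of Proposition \ref{prop:key}, every form $Q$ of degree $k\le\log^2N$ satisfies
\begin{align}
|\langle Q\,(\zeta-s)^{-m}\rangle|&\le C_m\sqrt N\,\|Q\|&&(s\in\Sc,\ m\ge1\text{ fixed}),\label{eq:p1}\\
|\langle Q\,(\zeta-x_i)^{-1}\rangle|&\le CN\|Q\|&&(1\le i\le J).\label{eq:p2}
\end{align}
\end{lemma}

\begin{proof}
Let $x$ be a point of $\Sc$ or one of the $x_i$, and let $w$ be a loop of length $k$. A \emph{realization} of $w$ is a sequence of $k+1$ distinct sites. The first $k$ are ordinary and have the types prescribed by $w$. The last is entered and left on side $2$. It is an ordinary site of type $x$ if $x$ is an atom, a zero column if $x=0$, and the spare copy if $x=x_i$. In all cases its entry is $\zeta/(\zeta-x)$.

A realization singles out $k+2$ distinct variables, all of which vanish at $\B$:
\begin{itemize}
\item the entry of $\r$ at the entry index of the first site;
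\item for each of the first $k$ sites, the entry of $\X'$ or $\tilde\X'$ that leads from its exit index to the entry index of the next site;
\item the entry of $\tilde\r$ at the exit index of the last site.
\end{itemize}
Give them the values $t_0,\dots,t_{k+1}$. The matrix $\left(\begin{smallmatrix}\zeta&-\X'\\-\tilde\X'&1\end{smallmatrix}\right)$ becomes block triangular for a suitable order of the sites, with unchanged diagonal blocks. Its determinant is unchanged, and hence so are the $\Tr\Y^k$. The $(2,2)$ block of its inverse is $\zeta(\zeta-\Y)^{-1}$, and the path avoids the coupled sites. Therefore $f$ increases by exactly
\[
t_0\cdots t_{k+1}\,\frac{g_w(\zeta)}{\zeta-x}.
\]
By \eqref{eq:chain}, the mixed derivative of $\Phi$ at $\B$ in these $k+2$ variables equals $\langle g_w/(\zeta-x)\rangle$.

The set of variables determines the loop and its realization, so distinct realizations correspond to distinct terms of \eqref{eq:parseval}. Since $\beta<1$ and $k\le\log^2N$, for large $N$ the loop $w$ has at least $n_x(N/\sigma^2)^k\pi_w$ realizations, where $n_x=N/C$ for $x\in\Sc$ and $n_x=1$ for $x=x_i$. Keeping only these terms in \eqref{eq:parseval} gives
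\[
n_x\Big(\frac{\sigma^2}N\Big)^2\sum_w\pi_w\,\big|\langle g_w/(\zeta-x)\rangle\big|^2\le1 .
\]
The Cauchy--Schwarz inequality yields \eqref{eq:p2}, and \eqref{eq:p1} for $m=1$. For larger $m$, absorb the form $(\zeta-s)^{1-m}$ into $Q$; this adds a constant to the degree, which does not affect the count.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\emph{Forms that are large at a given point.} We claim that for every $z_0\in\overline{V'}$ there is a form $Q$ with $\|Q\|=1$ and $1<|Q(z_0)|\le\infty$. If $z_0\in\Sc$, take a multiple of $1/(\zeta-z_0)$. Otherwise, let $\T$ be the matrix in \eqref{eq:T} for $(c,\tau',z_0)$. Summing over the loops of even length $k$,
\[
Z_k:=\sum_w\pi_w|g_w(z_0)|^2=\beta^k[\T^k]_{22}\ge\tfrac12\big(\beta\varrho_{c,\tau'}(z_0)\big)^k .
\]
The inequality holds because each diagonal entry of $\T^k$ is the mean of the $k$-th powers of the two eigenvalues. For $k$ large we have $Z_k>1$, and $Q=Z_k^{-1/2}\sum_w\pi_w\overline{g_w(z_0)}\,g_w$ satisfies $\|Q\|=1$ and $Q(z_0)=Z_k^{1/2}$.

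By compactness, there are $\vartheta<1$, finitely many open discs $U_j$ covering $\overline{V'}$, and forms $Q_j$ of norm $1$ such that $|Q_j|\ge1/\vartheta$ on $\overline{U_j}$. None of these objects depends on $N$.

\medskip\noindent\emph{Local approximations.} For $z\in U_j$, put
\[
y_j(\zeta)=\frac{Q_j(\zeta)}{Q_j(z)},\qquad e_j(\zeta)=\frac{1-y_j(\zeta)}{\zeta-z}.
\]
The form $y_j$ has norm at most $\vartheta$. Write $Q_j=P/P'$ in lowest terms. The roots of $P'$ lie in $\Sc$, $\deg P<\deg P'$, and $P$ has no root in $\overline{U_j}$. In the identity
\[
e_j(\zeta)=\frac1{P'(\zeta)}\cdot\frac{P'(\zeta)-P(\zeta)P'(z)/P(z)}{\zeta-z},
\]
the last factor is a polynomial in $\zeta$ of degree less than $\deg P'$. Thus $e_j$ is a combination of finitely many fixed functions $(\zeta-s)^{-m}$, $s\in\Sc$, with coefficients that are bounded and holomorphic in $z\in U_j$.

Choose $n=O(\log N)$ with $\vartheta^n\le N^{-3}$, and define
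\[
\psi_j(z)=\Big\langle e_j\sum_{l<n}y_j^l\Big\rangle=\Big\langle\frac{1-y_j^n}{\zeta-z}\Big\rangle .
\]
This function is holomorphic on $U_j$. All the forms that occur below have degree $O(\log N)$, so Lemma \ref{le:paths} applies to them. First, \eqref{eq:p1} gives
\[
|\psi_j|\le C\sqrt N\sum_l\vartheta^l\le C\sqrt N .
\]
Next, if $x_i\in U_j$, then \eqref{eq:p2} with $z=x_i$ gives
\[
|\psi(x_i)-\psi_j(x_i)|=|\langle y_j^n/(\zeta-x_i)\rangle|\le CN^{-2}.
\]
Finally, $(y_{j'}-y_j)/(\zeta-z)=e_j-e_{j'}$. So, by \eqref{eq:p1}, on $U_j\cap U_{j'}$,
\[
|\psi_j-\psi_{j'}|=\Big|\Big\langle(e_j-e_{j'})\sum_{l<n}y_j^l\,y_{j'}^{\,n-1-l}\Big\rangle\Big|\le Cn\vartheta^{n-1}\sqrt N\le CN^{-2}.
\]

\medskip\noindent\emph{Gluing.} Take nonnegative $\chi_j\in\mathcal C_c^\infty(U_j)$ with sum $1$ on $\overline{V'}$, and let $\tilde\psi=\sum_j\chi_j\psi_j$. On $V'\cap U_{j'}$ we have $\bar\partial\tilde\psi=\sum_j(\psi_j-\psi_{j'})\bar\partial\chi_j=O(N^{-2})$. With $\drm A$ the area measure, the function
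\[
\hat\psi(z)=\tilde\psi(z)-\frac1\pi\int_{V'}\frac{\bar\partial\tilde\psi(\xi)}{z-\xi}\,\drm A(\xi)
\]
is holomorphic on $V'$ and differs from $\tilde\psi$ by $O(N^{-2})$. It has the required properties. \qed

\subsection{End of the proof of Theorem \ref{th:lower}}
\label{sec:endlower}

Say that $\B_0$ and $\B_1$ are \emph{confounded} if
\[
|\Ebb F(\B_0+\W_N)-\Ebb F(\B_1+\W_N)|\le1/3
\]
for every invariant measurable $F$ with values in $[0,1]$. In that case, given $\check\eta$, take for $F$ the average over $\Gc$ of the indicator that $\check\eta$ is closer to $\eta(\B_1)$ than to $\eta(\B_0)$. We find that, for some matrix in one of the two orbits, the error of $\check\eta$ is at least $|\eta(\B_0)-\eta(\B_1)|/2$ with probability at least $1/3$.

For example, take $J=1$ and $x_1=\lambda$ in \eqref{eq:family}; the spare copy may be dropped. Compare two small values of $b_1$, one of them fixed and positive, which differ by $\sigma/(3\sqrt N)$. By Pinsker's inequality the two matrices are confounded, and by \eqref{eq:eta} their values of $\eta$ differ by at least $N^{-1/2}/C$. With $\tau'$ close to $\tau$, and $\tau'=0$ if $\tau=0$, this proves (i) when $\gamma=1/2$. The other cases rely on the following result.

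\begin{proposition}\label{prop:two}
Let $\tau'$ and $V'$ be as in Proposition \ref{prop:key}. Let $V$ be a Jordan domain, symmetric about $\Rbb$, with $\overline V\subset V'$. Let $0<\lambda_0<L'<L$ with $[0,L']\subset V$. There is $C$ such that the following holds for all large $N$ and all $\lambda'\in(0,\lambda_0]$. Put $\Ic'=[\lambda',L']$ and $h=\Pbb(\hit_{V^c}<\hit_{\Ic'})$. Then there are confounded matrices $\B_0,\B_1$ of the form \eqref{eq:family}, with $J\le C\log N$, $x_i\in\Ic'$ and $\|\b\|^2\le L-L'$, such that
\[
|\eta(\B_0)-\eta(\B_1)|\ge N^{-h/2}/C .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\varepsilon_0/\sqrt N$, where the constant $\varepsilon_0\in(0,1)$ is chosen below. On the real continuous functions on $\Ic'$, define the seminorm
\[
\mathcal N(g)=\inf_P\big\{\|g-xP\|_{\Ic'}+\varepsilon\|P\|_V\big\},
\]
the infimum being over real polynomials. Let $t$ be the quantity in braces for $g=1$. The two-constants theorem, applied to $1-zP(z)$, gives
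\[
1\le t^{1-h}(1+Ct/\varepsilon)^h\le C\max(t,\varepsilon)\,\varepsilon^{-h}.
\]
Now $h$ is at most its value for $\lambda'=\lambda_0$, which is smaller than $1$. For large $N$ the maximum must therefore be $t$, and $\mathcal N(1)\ge\varepsilon^h/C$.

By the Hahn--Banach theorem, there is a real measure $\nu$ on $\Ic'$ of total variation at most $1$ such that
\begin{equation}\label{eq:nu}
\nu(\Ic')\ge\varepsilon^h/C,\qquad \Big|\int xP\,\drm\nu\Big|\le2\varepsilon\|P\|_V
\end{equation}
for all complex polynomials $P$. The factor $2$ comes from splitting the coefficients into real and imaginary parts, using the symmetry of $V$.

By the Bernstein--Walsh theorem, we can choose $k=O(\log N)$ such that every function $\hat\psi$ as in Proposition \ref{prop:key} is within $1/N$, on $\overline V$, of a polynomial of degree at most $k$. By Carath\'eodory's theorem, we can replace $\nu$ by a measure $\sum_{i\le J}\nu_i\delta_{x_i}$, with $J\le k+3$ and $\sum|\nu_i|\le1$, which has the same moments up to order $k+1$. Then \eqref{eq:nu} still holds for $\deg P\le k$.

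Let $\kappa=(L-L')/(2L)$. For $t\in[0,1]$, define $\B_t$ by \eqref{eq:family} with
\[
b_i^2=\kappa x_i\big(|\nu_i|+t\nu_i/2\big).
\]
Then $\|\b\|^2\le L-L'$. By \eqref{eq:eta} and \eqref{eq:nu}, $|\eta(\B_0)-\eta(\B_1)|\ge\varepsilon_0N^{-h/2}/C$.

Fix $t$, and let $F$ be an invariant polynomial with $\Ebb|F(\B_t+\W_N)|^2\le1$. By Proposition \ref{prop:key}, the values $\psi(x_i)$ are within $2/N$ of those of a polynomial $P$ with $\deg P\le k$ and $\|P\|_V\le C\sqrt N$. Hence
\[
\Big|\frac{\drm}{\drm t}\Ebb F(\B_t+\W_N)\Big|=\frac\kappa2\Big|\int x\psi\,\drm\nu\Big|\le C\varepsilon_0+\frac CN .
\]
The constant does not depend on $\varepsilon_0$, which we choose so that the right-hand side is at most $1/3$ for large $N$.

It remains to extend this bound to every invariant $F$ with values in $[0,1]$. The derivative is the expectation of $F$ times a Gaussian score, so it is continuous in $F$ for the $L^2$ norm under the law of $\B_t+\W_N$. For invariant functions, this norm equals the $L^2$ norm under the average of that law over $\Gc$. The averaged law has exponential moments, so polynomials are dense in its $L^2$ space. Averaging them over $\Gc$ shows that invariant polynomials are dense among invariant functions. The bound therefore extends, and integrating it in $t$ shows that $\B_0$ and $\B_1$ are confounded.
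\end{proof}

\noindent\emph{Proof of (i) when $\lambda<x^*$.} Take $\lambda'=\lambda_0=\lambda$, $L'\in(\lambda,\min(L,x^*))$, $V=\varphi^{-1}(r\mathbb D)$ and $V'=\varphi^{-1}(r'\mathbb D)$, with $\varphi(L')<r<r'<1$. Let $r\uparrow1$ and then $L'\uparrow\min(L,x^*)$. The event $\{\hit_{\Ic'}<\hit_{V^c}\}$ increases to $\{\hit_\Ic<\hit_{\Omega^c}\}$, up to a null set, because Brownian motion misses given points. We can therefore arrange that $h<2\gamma+\epsilon$.

The set $\overline{V'}$ is compact in $\Omega$. By lower semicontinuity, we can choose $\tau'$ within $\delta/2$ of $\tau$, finitely supported in $\Ic$ and of mass less than $\min(1,c)$, such that $\varrho_{c,\tau'}>1$ on $\overline{V'}$. If $\tau=0$, we take $\tau'=0$. For large $N$, the matrices of Proposition \ref{prop:two} and their orbits lie in $\Bc_N(\tau,\delta)$, and their rank is $2J$ if $\tau'=0$. This proves (i).

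\medskip\noindent\emph{Proof of (ii).} Take $\tau'=0$. Let $V$ and $V'$ be discs centred at $0$, of radii $r<r'<\sigma^2\sqrt c$. Let $L'<\min(L,r)$ and $\lambda'=\Lambda/\log^2N$. To leave $V$, the motion must first leave the disc of radius $L'$. So \eqref{eq:slit} gives $h\le\frac4\pi\sqrt{\lambda'/L'}$, and
\[
N^{-h/2}\ge\exp\Big(-\frac2\pi\sqrt{\Lambda/L'}\Big).
\]
Proposition \ref{prop:two} completes the proof. \qed

\begin{remark}\label{rem:array}
Let $\a=\a(0)$ for the array \eqref{eq:ula}. Suppose that $\check\eta$ depends only on the eigenvalues of $\Sig_N\Sig_N^*$ and on the weights $|\a^*\hat{\mathbf u}_k|^2$ of its eigenvectors, as do MUSIC, G-MUSIC and our estimators. Then Theorem \ref{th:lower} holds with $\B_N$ of the form $N^{-1/2}\A\S_N$.

Indeed, such an estimator is invariant, so it suffices to find a matrix of this form in the orbit of each matrix \eqref{eq:family}. Let $K<M$ be the rank of the latter, and put $\theta_k=2\pi k/M$ for $2\le k\le K$. As $\theta_1$ goes from $0$ to $2\pi/M$, the squared distance from $\a$ to the range of $\A$ goes continuously from $0$ to $1$, so it takes the value $\eta(\B)$. Two subspaces of equal dimension at equal distance from $\a$ are mapped to each other by a unitary matrix fixing $\a$.
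\end{remark}

\section{Consistency of the angular estimates}
\label{sec:angles}

We return to $\B_N=N^{-1/2}\A\S_N$, with the array \eqref{eq:ula} and $\S_N$ of rank $K$. Both $K$ and the angles may depend on $N$, and the sources may be correlated. Distances between angles are taken modulo $2\pi$.

\begin{assumption}\label{A4}
There is $\epsilon\in(0,1)$ such that the matrix $\A'$ formed by the first $\lfloor(1-\epsilon)M\rfloor$ rows of $\A$ satisfies $\A'^*\A'\ge\epsilon\I_K$ for all large $N$.
\end{assumption}

For $m$ consecutive frequencies and angles at mutual distance at least $2\pi d$, the Gram matrix of the unnormalized vectors is at least $(m-1-1/d)\I_K$ \cite{Moitra}. So the assumption holds when the angles are at mutual distance at least $2\pi(1+\epsilon')/M$ for some $\epsilon'>0$, which allows $K/M$ to be any number below $1$. Conversely, it implies that the angles are at mutual distance at least $\epsilon/M$, since two columns of $\A'$ are at distance at least $\sqrt{2\epsilon}$ and at most $M|\theta_k-\theta_l|$.

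Let $\hat\Pib_N$ be a Hermitian matrix, and put
\[
\check\eta_N(\theta)=\a(\theta)^*\hat\Pib_N\a(\theta),\qquad \varepsilon_N=\sup_\theta|\check\eta_N(\theta)-\eta_N(\theta)|.
\]
We select $K$ angles one after the other. Each minimizes $\check\eta_N$ over the points at distance at least $\epsilon/(2M)$ from those already selected. No prior interval around the sources is needed.

\begin{proposition}\label{prop:angles}
Under Assumption \ref{A4}, if $\varepsilon_N\to0$, then for large $N$ the selected angles can be labelled so that
\[
\max_{k\le K}|\hat\theta_k-\theta_k|\le C\varepsilon_N/M .
\]
Hence, under Assumptions \ref{A1}, \ref{A2} and \ref{A4}, the following holds almost surely. The estimator of Theorem \ref{th:cons} gives $N\max_k|\hat\theta_k-\theta_k|\to0$ if $\lambda_N^+\log^2N\to\infty$. The estimator of Theorem \ref{th:rate}(i) gives $\max_k|\hat\theta_k-\theta_k|\le N^{-1-\gamma+o(1)}$ if $\B_N\in\Bc_N$ and $\tau_{\B_N}\to\tau$.
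\end{proposition}

The proof uses the following lemma, established in Appendix \ref{app:well}.

\begin{lemma}\label{le:well}
Under Assumption \ref{A4}, $\eta_N(\theta)\ge C^{-1}\min\big(1,M\min_k|\theta-\theta_k|\big)^2$ for all $\theta$ and all large $N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:angles}]
Suppose that fewer than $K$ angles have been selected, and that they lie within $C\sqrt{\varepsilon_N}/M<\epsilon/(4M)$ of distinct sources. The remaining sources are then admissible points, so the next angle $\hat\theta$ satisfies $\check\eta_N(\hat\theta)\le\varepsilon_N$ and $\eta_N(\hat\theta)\le2\varepsilon_N$. By Lemma \ref{le:well}, it lies within $C\sqrt{\varepsilon_N}/M$ of some $\theta_k$. This source is a new one, because $\hat\theta$ is at distance at least $\epsilon/(2M)$ from the previous angles. This completes the induction.

Since $\theta_k$ was admissible, $\check\eta_N(\hat\theta)\le\check\eta_N(\theta_k)$. The function $g=\eta_N-\check\eta_N$ is a trigonometric polynomial of degree less than $M$, so $|g'|\le M\varepsilon_N$ by Bernstein's inequality. As $\eta_N(\theta_k)=0$,
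\[
C^{-1}M^2|\hat\theta-\theta_k|^2\le\eta_N(\hat\theta)\le g(\hat\theta)-g(\theta_k)\le M\varepsilon_N|\hat\theta-\theta_k| .
\]
This is the first claim. The others follow from Theorems \ref{th:cons} and \ref{th:rate} and the Borel--Cantelli lemma.
\end{proof}

\section{Appendix}

\subsection{\texorpdfstring{Proof of Lemma \ref{le:geom}: geometry of $\varrho$}{Geometry of rho}}
\label{app:geom}

Put $I=\int|z-s|^{-2}\drm\tau(s)$. The functions $u$ and $I$ are lower semicontinuous in $(\tau,z)$, as increasing limits of continuous functions, and they are continuous where $z\notin\Ic$. The continuity statements follow from the identity
\[
\sigma^{-4}|z|^2v\tilde v=|z|^2I^2+(1+c-2|\tau|)I+(c-|\tau|)(1-|\tau|)|z|^{-2}.
\]
It also shows that $\varrho\to0$ at infinity.

For $s>0$, $|re^{it}-s|$ increases with $|t|\in[0,\pi]$, which gives the angular monotonicity. If $\tau\ne0$, the angular derivative of $\varrho$ does not vanish off the real axis. If $\tau=0$, the radial derivative does not vanish.

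At $z=-r$, put $\omega=\sigma^2\int s(s+r)^{-3}\drm\tau(s)$, so that $\omega\le\min(v,\tilde v)$. Differentiating in $r$ gives $u'=-2\omega$, $(rv)'=2\omega-v$ and $(r\tilde v)'=2\omega-\tilde v$. Since $(\sqrt v-\sqrt{\tilde v})^2<\max(v,\tilde v)$,
\[
\frac{\drm}{\drm r}\varrho(-r)=\frac{\omega(\sqrt v-\sqrt{\tilde v})^2-v\tilde v}{\sqrt{v\tilde v}}<0 .
\]

From any $z\neq0$, we can thus reach infinity without increasing $\varrho$: follow the circle through $z$ to the negative axis, and then follow that axis. Hence the complements of $\Kc$ and of $\Omega$ are connected. The set $\Kc$ is bounded, and it is closed because $\varrho$ is continuous off $\Ic\cup\{0\}$.

The set $\Omega$ is open, and each of its points is joined to $[0,x^*)$ by a circular arc inside $\Omega$. So $\Omega$ is connected, and therefore simply connected. Its real boundary points are $x^*$ and the unique negative solution of $\varrho=1$. \qed

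\subsection{Proof of Lemma \ref{le:poly}: construction of the polynomial}
\label{app:poly}

We first show that $\Pbb(\hit_{\Kc^c}<\hit_\Ic)\ge2\gamma$. If $\Omega$ is empty, the negative half-axis lies in $\Kc^c$, and Brownian motion hits it immediately. Otherwise, the motion almost surely leaves $\Omega$ at a nonreal point, where $\varrho=1$ and $\nabla\varrho\ne0$. Near that point, $\Kc^c$ contains a cone with vertex at the point, and the motion enters this cone immediately. The claim follows.

If the motion visits $\Kc^c$ before $\Ic$, it leaves every sufficiently small neighbourhood of $\Kc$ before hitting $\Ic$. By Hilbert's theorem, there is thus a set $U=\{|P|<1\}\supset\Kc$ such that the function
\[
H(z)=\Pbb_z(\hit_{U^c}<\hit_\Ic)
\]
satisfies $H(0)>h$. Let $\Gamma$ be a cycle in $U$ that surrounds $\Kc$. Then $\max_\Gamma\varrho<1$.

The function $H$ is continuous on $U$, takes values in $[0,1]$, vanishes on $\Ic$ and is harmonic elsewhere. It is therefore subharmonic. The components of $U$ are simply connected, so the Riesz decomposition reads
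\[
H(z)=\int_\Ic\log|z-s|\,\drm\mu(s)+\mathrm{Re}\,g(z),
\]
with $\mu$ a finite positive measure and $g$ holomorphic on $U$.

Choose points $s_{i,m}\in\Ic$ such that $\frac1m\sum_i\delta_{s_{i,m}}\to\mu$ weakly, and put $f_m(z)=e^{mg(z)}\prod_i(z-s_{i,m})$. As $0\notin\Ic$, we have $\frac1m\log|f_m(0)|\to H(0)$. Upper semicontinuity of the logarithmic kernel gives $\limsup\frac1m\log|f_m(z_m)|\le H(z)$ whenever $z_m\to z\in U$. Let $\epsilon=(H(0)-h)/2$. By compactness, for $m$ large,
\[
|f_m(0)|>e^{m(H(0)-\epsilon)},\qquad \|f_m\|_\Ic<e^{m\epsilon},\qquad \|f_m\|_\Gamma<e^{m(1+\epsilon)} .
\]
By Runge's theorem, some polynomial satisfies the same strict inequalities. Dividing it by its value at $0$ gives $q$. \qed

\subsection{Link with the separation condition}
\label{app:sep}

We use the functions $f_N,\phi_N,m_N,w_N$ of \cite[Section 2]{source}, where $c_N<1$. Under (S), fix $x$ in the gap that follows the first cluster, and let $w=w_N(x)$. The results recalled there show that:
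\begin{itemize}
\item $0<w<\lambda_N^+$, and $w$ stays away from the spectrum of $\B_N\B_N^*$;
\item $\phi_N(w_N(\cdot))$ is the identity on the gap, and $0<w_N'(x)\le C$;
\item $1-\sigma^2c_Nf_N(w)=(1+\sigma^2c_Nm_N(x))^{-1}>0$.
\end{itemize}
Put $g=-\sigma^2c_Nf_N(w)$ and $\tilde g=g+\sigma^2(1-c_N)/w$, so that $\phi_N=w(1+g)(1+\tilde g)$. At the real point $w$ we have $g'=-v$, $\tilde g'=-\tilde v$ and $u=wv-g=w\tilde v-\tilde g$. Hence
\[
\frac1{w_N'(x)}=\phi_N'(w)=(1-u)^2-w^2v\tilde v=\big(1-\varrho_{\B_N}(w)\big)\big(1-u+w\sqrt{v\tilde v}\big).
\]
The last factor is bounded. It is also positive, because $\tilde v\ge v$ makes it at least $1+g$. Therefore $\varrho_{\B_N}(w)\le1-1/C$.

Along any subsequence on which $w$, $\lambda_N^+$ and $\tau_{\B_N}$ converge, the hypothesis of Theorem \ref{th:rate}(ii) thus holds, with $\lambda$ slightly below $\lim\lambda_N^+$. In particular, $\gamma=1/2$.

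\subsection{\texorpdfstring{Proof of Lemma \ref{le:well}: growth of $\eta_N$ near the sources}{Growth of eta near the sources}}
\label{app:well}

For $Q(t)=\sum_{0\le j<M}q_je^{ijt}$, write $\|Q\|_2^2=\sum_j|q_j|^2$. If $Q$ vanishes at every $\theta_k$, the vector $(\bar q_j)$ is orthogonal to the range of $\A$. Consequently $\eta_N(\theta)\ge|Q(\theta)|^2/(M\|Q\|_2^2)$.

Let $d=\min(1,M\min_k|\theta-\theta_k|)$, which we may assume positive. Put $m=\lfloor(1-\epsilon)M\rfloor$, $n=M-m$ and $D(t)=\frac1n\sum_{0\le j<n}e^{ij(t-\theta)}$. We have
\[
|1-D(t)|\ge C^{-1}\min(1,n|t-\theta|),\qquad |D(t)|\le\min\Big(1,\frac\pi{n|t-\theta|}\Big).
\]
For the first bound, use the imaginary part of $D$ when $n|t-\theta|\le1$, and $|D|\le1-1/C$ otherwise. Since $n\ge\epsilon M$ and the angles are $\epsilon/M$-separated, it follows that $|1-D(\theta_k)|\ge d/C$ and $\sum_k|D(\theta_k)|^2\le C$.

By Assumption \ref{A4}, there is a trigonometric polynomial $R$ with frequencies in $[0,m)$ such that
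\[
R(\theta_k)=\frac{D(\theta_k)}{1-D(\theta_k)},\qquad \|R\|_2^2\le\frac1{\epsilon M}\sum_k|R(\theta_k)|^2\le\frac C{Md^2}.
\]
Then $Q=D-(1-D)R$ has frequencies in $[0,M)$, vanishes at the $\theta_k$, and equals $1$ at $\theta$. Moreover, $\|Q\|_2\le n^{-1/2}+2\|R\|_2\le C/(d\sqrt M)$. Hence $\eta_N(\theta)\ge d^2/C$. \qed

\begin{thebibliography}{99}

\bibitem{beam}
Asymptotic analysis of Beamspace-MUSIC in the context of large arrays. In {\em Proc.\ 8th IEEE Sensor Array and Multichannel Signal Processing Workshop}, 2014. HAL: hal-01005620.

\bibitem{BGN}
F.~Benaych-Georges and R.R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. {\em J. Multivariate Anal.}, 111, 2012.

\bibitem{CL}
T.T. Cai and M.G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. {\em Ann. Statist.}, 39, 2011.

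\bibitem{DS}
K.R. Davidson and S.J. Szarek. Local operator theory, random matrices and Banach spaces. In {\em Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.

\bibitem{GM}
J.B. Garnett and D.E. Marshall. {\em Harmonic Measure}. Cambridge University Press, 2005.

\bibitem{source}
W.~Hachem, P.~Loubaton, X.~Mestre, J.~Najim, and P.~Vallet. Large information plus noise random matrix models and consistent subspace estimation in large sensor networks. {\em Random Matrices Theory Appl.}, 1, 2012.

\bibitem{HLMNV2}
W.~Hachem, P.~Loubaton, X.~Mestre, J.~Najim, and P.~Vallet. A subspace estimator for fixed rank perturbations of large random matrices. {\em J. Multivariate Anal.}, 114, 2013. arXiv:1106.1497.

\bibitem{HZ}
C.-W. Ho and P.~Zhong. Brown measures of free circular and multiplicative Brownian motions with self-adjoint and unitary initial conditions. {\em J. Eur. Math. Soc.}, 25, 2023.

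\bibitem{HLP}
S.~Hong, W.~Li, and G.~Pan. High-dimensional precision matrix quadratic forms: estimation framework for $p>n$. arXiv:2601.03815, 2026.

\bibitem{HS}
S.B. Hopkins and D.~Steurer. Bayesian estimation from few samples: community detection and related problems. arXiv:1710.00264, 2017.

\bibitem{Janson}
S.~Janson. {\em Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KV}
W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. arXiv:1805.01626, 2018.

\bibitem{KMW}
D.~Kunisky, C.~Moore, and A.S. Wein. Tensor cumulants for statistical inference on invariant distributions. In {\em Proc.\ FOCS}, 2024.

\bibitem{LBP}
L.~Le Bruyn and C.~Procesi. Semisimple representations of quivers. {\em Trans. Amer. Math. Soc.}, 317, 1990.

\bibitem{LNS}
O.~Lepski, A.~Nemirovski, and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. {\em Probab. Theory Related Fields}, 113, 1999.

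\bibitem{Lu}
J.~Lu. Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875, 2026.

\bibitem{ML}
X.~Mestre and M.A. Lagunas. Modified subspace algorithms for DoA estimation with large arrays. {\em IEEE Trans. Signal Process.}, 56, 2008.

\bibitem{Moitra}
A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. In {\em Proc.\ STOC}, 2015.

\bibitem{PLV}
G.-T. Pham, P.~Loubaton, and P.~Vallet. Performance analysis of spatial smoothing schemes in the context of large arrays. arXiv:1503.08196, 2015.

\bibitem{PSW}
Y.~Polyanskiy, A.T. Suresh, and Y.~Wu. Sample complexity of population recovery. In {\em Proc.\ COLT}, 2017.

\bibitem{Ransford}
T.~Ransford. {\em Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{SW}
Y.~Sohn and A.S. Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407, 2025.

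\bibitem{VLM}
P.~Vallet, P.~Loubaton, and X.~Mestre. Improved subspace estimation for multivariate observations of high dimension: the deterministic signals case. {\em IEEE Trans. Inform. Theory}, 58, 2012. arXiv:1002.3234.

\bibitem{VML}
P.~Vallet, X.~Mestre, and P.~Loubaton. Performance analysis of an improved MUSIC DoA estimator. {\em IEEE Trans. Signal Process.}, 63, 2015. arXiv:1503.01271.

\bibitem{Wang}
Z.~Wang, W.~Yang, X.~Mai, Z.~Ling, Z.~Liao, and R.C. Qiu. A large-dimensional analysis of ESPRIT DoA estimation: inconsistency and a correction via RMT. arXiv:2501.02746, 2025.

\bibitem{WY}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. {\em Ann. Statist.}, 48, 2020.

\end{thebibliography}

\end{document}
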